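\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Learning Intersections of Polynomial Threshold Functions from Positive Gaussian Examples via an Anchored Convex Program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An intersection of $k$ polynomial threshold functions of degree $d$ on $\R^n$ can be learned under the Gaussian distribution by polynomial regression, but the exponent of $n$ then grows with the accuracy $1/\eps$. For $d=2$, a recent algorithm makes this exponent independent of $\eps$, at a cost that is quasi-polynomial in $1/\eps$. Here, we give a polynomial time algorithm for $d=2$ and every fixed $k$, with running time $n^{O(k)}(1/\eps)^{O_k(1)}$. For arbitrary degree, it runs in time $n^{O(kd)}2^{O_{k,d}(\log^2(1/\eps))}$. The algorithm needs only positive examples and makes no nondegeneracy assumption on the polynomials. It locates the boundary of the unknown set with a convex program modeled on PhaseMax, and its analysis adapts a sign argument that Hand and Voroninski gave for phase retrieval.
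\end{abstract}

\section{Introduction}
Consider the problem of learning, from Gaussian examples and up to Gaussian measure $\eps$, a set
\[
K=\{x\in\R^n : p_1(x)\ge0,\ldots,p_k(x)\ge0\},
\]
where the $p_j$ are unknown polynomials of degree at most $d$. For $k=1$, linear programming suffices \cite{BEHW}. For $k\ge2$, a negative example does not reveal which inequality it violates. The general method is polynomial regression, which takes time $n^{O(k^2d^2/\eps^2)}$ \cite{KOS,Kane} and has a variant for positive examples \cite{KTZ}. Intersections of halfspaces depend on only $k$ directions, which permits faster algorithms \cite{Vempala}, but this structure is lost when $d\ge2$. Diakonikolas, Kane, Ma, Ren and Tran \cite{DKMRT} recently asked whether, for $d=2$, the exponent of $n$ can nevertheless be made independent of $\eps$. They showed that it can, with running time $n^{O(k)}2^{O_k(\log^3(1/\eps))}$. To our knowledge, two questions have remained open. Is there a polynomial time algorithm for a fixed number of quadratic inequalities? Can the exponent of $n$ be made independent of $\eps$ when $d\ge3$?

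Our approach comes from phase retrieval. The program PhaseMax \cite{GS,BR} maximizes the correlation with an anchor vector over an intersection of slabs. Hand and Voroninski \cite{HV} analyzed it by testing a candidate against the unknown signal itself. The resulting terms all have one sign, so the sum of their absolute values equals a moment, which is controlled by concentration. An $\ell_1$ lower bound then finishes the proof. We use this idea twice, with $P=p_1\cdots p_k$ as the signal. First, $P$ has one sign on $K$, so every set of positive examples provides an anchor. Second, suitable derivatives of the $p_j$ have the same sign as the jump of $1_K$, so moments control a candidate on the boundary of $K$. Our slabs come from integration by parts, which Lasserre and Putinar \cite{LP} used, also with a positivity argument, to recover algebraic boundaries from exact moments. Low-degree moments have also been used recently for learning under truncation \cite{trunc}.

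In this paper, we answer both questions affirmatively. Two difficulties must be overcome beyond the exact moment identities. The $p_j$ may have nearly repeated or nearly common factors, so that the boundary is arbitrarily degenerate. Moreover, a polynomial that vanishes on the boundary does not say which regions belong to $K$. We treat the first by an induction on approximate multiplicities, and the second by joining a test point to a positive example along a path that avoids the estimated boundary.

\section{Main Result and Proof}
Let $\gamma$ be the standard Gaussian measure on $\R^n$, $n\ge2$. A positive example is a sample from $\gamma$ conditioned on $K$. We count elementary operations on real numbers, including the generation of a standard normal variable.

\begin{theorem}\label{main}
Let $0<\eps\le1/2$, and let $K\subset\R^n$ be defined by $k$ polynomial inequalities of degree at most $d$, with $\gamma(K)\ge\eps$. There is an algorithm that, given $k,d,\eps$ and independent positive examples, outputs a set $\hat K$ such that $\gamma(K\triangle\hat K)\le\eps$ with probability at least $0.9$. The number of examples, the running time, and the time to decide membership in $\hat K$ are at most
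\[
n^{O(k)}(1/\eps)^{C}\quad\text{if } d\le2,
\qquad\qquad
n^{O(kd)}(1/\eps)^{C\log(1/\eps)}\quad\text{for every } d.
\]
The constants in $O(\cdot)$ are universal, and $C$ depends only on $k$ and $d$.
\end{theorem}

With labeled examples, the assumption $\gamma(K)\ge\eps$ is unnecessary: one estimates $\gamma(K)$ and returns the empty set if it is small. The constant $C$ is large, and $\hat K$ is given by a membership procedure, not by $k$ inequalities. For $d\ge3$ we fall short of polynomial dependence on $1/\eps$. The only loss is in Lemma \ref{lem:paths}.

We now describe the algorithm. Its parameters $y,\theta,C_0,J$ and the graph $\Gamma$ are chosen in the proof. Put $m=kd$. Identify a polynomial $Q$ of degree at most $m$ on $\R^n$ with its coefficient vector in the orthonormal Hermite basis. Then $Q(x)=\langle\Phi(x),Q\rangle$, where $\Phi$ lists the basis, and $\|Q\|$ is the norm in $L^2(\gamma)$. On polynomials in $(x,z)\in\R^{2n}$, define
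\[
D=\langle z,\nabla_x\rangle-\langle x,\nabla_z\rangle .
\]
Let $H$ range over the $M\le(2n+1)^{3m}$ orthonormal Hermite polynomials of degree at most $3m$ on $\R^{2n}$. Let $a_H$ be the vector for which $\langle a_H,Q\rangle$ is the empirical mean of $D(QH)(x,z)$, taken over positive examples $x$ and independent Gaussians $z$. Given an anchor $\phi$, the program is
\begin{equation}\label{program}
\begin{array}{ll}
\max & \langle\phi,Q\rangle\\
\text{s.t.} & -y\le\langle a_H,Q\rangle\le y \ \text{ for all } H,\qquad \|Q\|\le C_0 .
\end{array}
\end{equation}

The anchors are computed in $T=\lceil\theta^{-4}\rceil$ rounds, starting from $R_1=\R^n$. In round $i$, let $\phi_i$ be the empirical mean of $\Phi(x)1_{R_i}(x)$ over fresh positive examples. Use the ellipsoid method to find a feasible $Q_i$ whose value is within $\theta^2$ of the optimum for this anchor, and set
\[
R_{i+1}=R_i\cap\{Q_i\le\theta\}.
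\]
The set $R=R_{T+1}$ is our estimate of the boundary. Write $x_t=x\cos t+z\sin t$. We say that the arc $(x_t)_{0\le t\le\alpha}$, where $\alpha<\pi$, \emph{passes} if $x_t\notin R$ for every integer multiple $t\in[0,\alpha]$ of $\theta^{1+1/(2m)}$.

Finally, let $\Gamma$ be a finite graph on a sphere $S^{N-1}$, whose edges are great-circle arcs and whose vertices include $e_1$ and $e_2$. Draw $J$ independent frames $(z_2,\ldots,z_N)$, in which $z_2$ is a fresh positive example and the other vectors are independent Gaussians. For a test point $x$, the matrix $Z=(x,z_2,\ldots,z_N)$ maps each edge of $\Gamma$ to an arc in $\R^n$. Put $x$ in $\hat K$ if, for some frame, $e_1$ is joined to $e_2$ by edges whose arcs pass.

\section{Proof}
Positive constants $c$ and $C$ depend only on $k$ and $d$, and may differ between occurrences. We replace any constant $p_j$ by a positive quadratic, and normalize $\|p_j\|=1$. Let $K_\eta=\{x:p_j(x)\ge\eta\text{ for all }j\}$.

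For a real or complex polynomial $g$ of degree at most $r$ in standard Gaussian variables, hypercontractivity \cite{OD} and the Carbery--Wright inequality \cite{CW} state that
\begin{equation}\label{facts}
(\E|g|^q)^{1/q}\le C_{r,q}\|g\|,\qquad \PP(|g|<\tau\|g\|)\le C_r\tau^{1/r}
\qquad(q\ge2,\ \tau>0).
\end{equation}
In particular, $\|P\|$ is at most a constant, which we take as $C_0$. Let $x,z$ be independent standard Gaussians, and put $z_t=z\cos t-x\sin t$. The pair $(x_t,z_t)$ has the law of $(x,z)$. The function $g(t)=g(x_t,z_t)$ is a trigonometric polynomial of degree at most $r$, with derivative $(Dg)(t)$. By \eqref{facts} and the equivalence of norms on such trigonometric polynomials,
\begin{equation}\label{sup}
\Bigl(\E\sup_t|g^{(i)}(t)|^q\Bigr)^{1/q}\le C_{r,q,i}\|g\|.
\end{equation}

The proof of the theorem rests on a concentration estimate, an $\ell_1$ lower bound, a lemma showing that feasible polynomials are small on the boundary, and a lemma that supplies paths inside $K$.

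\begin{proof}[Proof of Theorem \ref{main}]
Let $\theta\le1/2$. Take $\delta=\theta^{C}$ from Lemma \ref{lem:boundary} with $\xi=\theta^5$, and set $y=\delta/(2\sqrt M)$. Condition on an outcome of the $T$ rounds for which the conclusions of Lemma \ref{lem:conc} hold.

First, we show that $R$ contains little of $K_\eta$. The sets $R_i\setminus R_{i+1}$ are disjoint, so one of them has measure at most $\theta^4$. For this $i$, let $S=K\cap R_i$. Since $P\ge0$ on $K$ and $P$ is feasible for \eqref{program},
\[
\E\,|P|1_S=\E\,P1_S\le\E\,Q_i1_S+C\theta^2\le\theta\gamma(S)+C\theta^2 .
\]
The last step uses $Q_i\le\theta$ on $R_{i+1}$, and Cauchy--Schwarz on $R_i\setminus R_{i+1}$. By Lemma \ref{lem:l1}, the left side is at least $c\gamma(S)^{1+m}$. Hence either $\gamma(S)\le\theta$ or $\gamma(S)^m\le C\theta$. In both cases, $\E|P|1_S\le C\theta^{1+1/m}$. As $R\subset R_i$ and $P\ge\eta^k$ on $K_\eta$, we get
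\[
\gamma(K_\eta\cap R)\le C\eta^{-k}\theta^{1+1/m}.
\]
For fixed $\alpha$ and independent Gaussian $x,z$, a union bound over the tested points gives
\begin{equation}\label{complete}
\PP(\text{the arc lies in $K_\eta$ and does not pass})\le C\eta^{-k}\theta^{1/(2m)}.
\end{equation}

Second, we show that
\begin{equation}\label{sound}
\PP(\text{the arc passes and has exactly one endpoint in $K$})\le C\theta .
\end{equation}
Apply Lemma \ref{lem:boundary} to each $Q_i$. Outside an event of probability $T\theta^5$, an arc with exactly one endpoint in $K$ has a point at which all $|Q_i|$ are at most $\theta^5$. By \eqref{sup} with $q=10m$, outside an event of probability $CT\theta^5$ we have $\sup_t|Q_i'(t)|\le\frac12\theta^{-1/(2m)}$ for all $i$. At the nearest tested point, all $|Q_i|$ are then at most $\theta^5+\theta/2\le\theta$. That point lies in $R$, which proves \eqref{sound}.

Now take $\Gamma$, $\eta$ and $W$ from Lemma \ref{lem:paths} with accuracy $\eps_1=\eps/100$, and let $J=\lceil W/\eps_1\rceil$. Call a frame good for $x$ if $e_1$ and $e_2$ are joined by edges whose arcs lie in $K_\eta$. This event implies $z_2\in K$, so conditioning on $z_2\in K$ can only make it more likely. For $x\sim\gamma$, the probability that $x\in K$ and no frame is good is therefore at most $\eps_1+(1-1/W)^J\le2\eps_1$.

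If $Z$ is standard Gaussian, each edge of $\Gamma$ maps to an arc of the kind in \eqref{complete} and \eqref{sound}. Conditioning on $z_2\in K$ multiplies probabilities by at most $1/\eps$. The probability that either of these two events occurs, for some edge in some frame, is thus at most
\[
CJW^{k+1}\theta^{1/(2m)}/\eps\le\eps_1,
\]
on choosing $\theta=(\eps/W)^{C}$. If neither occurs, then a point outside $K$ is rejected, and a point with a good frame is accepted. Hence $\E\gamma(K\triangle\hat K)\le3\eps_1$. By Markov's inequality and Lemma \ref{lem:conc}, the algorithm fails with probability at most $0.03+0.02$. Every step has cost $M^{O(1)}\theta^{-C}$, so the bounds on $W$ give the stated running times.
\end{proof}

It remains to establish the lemmas.

\begin{lemma}\label{lem:conc}
With $CM^2T^2/(\eps y^2\theta^4)$ positive examples, the following hold with probability at least $0.98$. The polynomial $P$ is feasible for \eqref{program}. Every feasible $Q$ satisfies
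\begin{equation}\label{null}
|\E\,1_K(x)D(QG)(x,z)|\le\delta\|G\|\quad\text{for all polynomials $G$ of degree at most $3m$ on $\R^{2n}$},
\end{equation}
where $\delta=2y\sqrt M$. For every $i\le T$, we have $\|\gamma(K)\phi_i-\E\,\Phi1_{K\cap R_i}\|\le\theta^2$.
\end{lemma}
\begin{proof}
Let $f(t)=1_K(x_t)$. For every polynomial $g$, rotation invariance gives
\begin{equation}\label{circle}
\E\,1_K(x)Dg(x,z)=\frac1{2\pi}\E\int_0^{2\pi}f(t)g'(t)\,dt .
\end{equation}
The set $\{f=1\}$ is a finite union of arcs, and $P$ vanishes at their endpoints. Taking $g=PH$ shows that $\langle\E a_H,P\rangle=0$.

By \eqref{facts} and \eqref{sup}, each entry of $a_H$ is an average of independent variables with second moment at most $C/\eps$. The same is true of $\phi_i$, given the earlier rounds. By Chebyshev's inequality, with probability at least $0.98$ the bounds on the $\phi_i$ hold and $\|a_H-\E a_H\|\le y/C_0$ for all $H$. Then $P$ is feasible, and $|\langle\E a_H,Q\rangle|\le2y$ for every feasible $Q$. Expanding $G$ in the Hermite basis gives \eqref{null}.
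\end{proof}

\begin{lemma}\label{lem:l1}
For every measurable $S\subset\R^n$, we have $\E\,|P|1_S\ge c\gamma(S)^{1+m}$.
\end{lemma}
\begin{proof}
By \eqref{facts}, all $|p_j|$ are at least $(c\gamma(S))^d$ outside a set of measure $\gamma(S)/2$.
\end{proof}

\begin{lemma}\label{lem:boundary}
Let $0<\xi\le1/2$, and let $\delta=\xi^{C}$ for a sufficiently large $C$. For each $\alpha\in(0,\pi)$ there is a point $t_*=t_*(x,z)\in[0,\alpha]$ such that every $Q$ of degree at most $m$ that satisfies $\|Q\|\le C_0$ and \eqref{null} also satisfies
\[
\PP\bigl(1_K(x_0)\ne1_K(x_\alpha)\text{ and }|Q(x_{t_*})|>\xi\bigr)\le\xi .
\]
\end{lemma}
\begin{proof}
Let $d_j=\deg p_j$. Then $e^{\mathrm{i}d_jt}p_j(t)$ is a polynomial in $\omega=e^{\mathrm{i}t}$. The coefficient of $\omega^{2d_j}$ is the top homogeneous part of $p_j$ evaluated at $(x-\mathrm{i}z)/2$, which is almost surely nonzero. We call the $2d_j$ complex zeros of this polynomial the roots of $p_j$. Counting multiplicity, the $p_j$ have at most $2m$ roots in all.

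Let $B$ be a large constant. Until the last paragraph, $c$ and $C$ do not depend on $B$. Take $h$ and the events $\G(\tau)$ from Lemma \ref{lem:gap}, with $E=(B+1)B^{2m}$ and with $h_0$ sufficiently small. Define
\[
\tau_l=h^{B^{2m-l}}\quad(0\le l\le2m),\qquad s=\tau_0^B=h^E/\tau_0 .
\]
On $\G(\tau_0)$, two roots are either less than $s$ or more than $\tau_0^2$ apart, so the roots split into clusters of diameter less than $s$. On $\G(\tau_l)\subset\G(\tau_0)$, distinct clusters are more than $\tau_l^2$ apart.

In each cluster that meets the unit circle, choose a root $e^{\mathrm{i}t_0}$ on the circle. The \emph{type} of the cluster is $\mu=(\mu_1,\ldots,\mu_k)$, where $\mu_j$ counts the roots of $p_j$ in it. Its \emph{jump} is $\sigma=f(t_0+2s)-f(t_0-2s)\in\{0,\pm1\}$. The windows $[t_0-2s,t_0+2s]$ are disjoint, and $f$ is constant between them. Hence, for smooth periodic $g$,
\begin{equation}\label{parts}
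\Bigl|\int_0^{2\pi}fg'\,dt+\sum_{\text{clusters}}\sigma g(t_0)\Bigr|\le Cs\sup|g'| .
\end{equation}

First, we estimate derivatives at a cluster. Work on $\G(\tau)$ with $\tau=\tau_l$. Write $p_j(t)=v(t)\prod(e^{\mathrm{i}t}-\omega)$, where the product is over the $\mu_j$ roots in the cluster. The modulus of the leading coefficient, multiplied by $\prod\max(1,|\omega|)$ over all roots of $p_j$, is within a factor $2^{2d}$ of $\sup|p_j|\in[\tau,1/\tau]$. Each root outside the cluster has $|e^{\mathrm{i}t_0}-\omega|\ge\frac12\tau^2\max(1,|\omega|)$. It follows that the coefficients of $v$ are at most $C/\tau$, and that $|v(t_0)|\ge c\tau^{4d+1}$. Moving the roots of the cluster to $e^{\mathrm{i}t_0}$ changes the coefficients of $p_j$ by at most $Cs/\tau$. Therefore, for large $B$,
\begin{equation}\label{derivs}
|p_j^{(i)}(t_0)|\le Cs/\tau\quad(i<\mu_j),\qquad |p_j^{(\mu_j)}(t_0)|\ge c\tau^{4d+1}.
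\end{equation}
By Taylor's formula and \eqref{derivs} with $\tau=\tau_0$, the sign of $p_j(t_0+u)$ is that of $p_j^{(\mu_j)}(t_0)u^{\mu_j}$ when $u=\pm\tau_0^{4d+3}$. The same holds when $u=\pm2s$, because no root lies in between.

Second, we find a polynomial with the sign of the jump. If $\sigma\ne0$, then all the $p_j$ are positive on one side of the window and some $p_j$ is negative on the other. Thus some $\mu_j$ is odd, and $\sigma p_j^{(\mu_j)}(t_0)>0$ for every $j$ with $\mu_j$ odd. For each type $\mu$ with an odd entry, fix one such $j$ and define
\[
V_\mu=D^{\mu_j}p_j\prod_{i\ne j}(D^{\mu_i}p_i)^2 .
\]
This polynomial in $(x,z)$ has degree at most $2m$ and norm at most $C$. At every cluster of type $\mu$ with nonzero jump,
\begin{equation}\label{sign}
\sigma V_\mu(t_0)=|V_\mu(t_0)| .
\end{equation}

Third, we induct on $|\mu|=\sum_j\mu_j$. Let $\mathcal B_l$ be the event that $\G(\tau_0)$ fails, or that $Q(t_0)^2>\tau_l$ at some cluster with $\sigma\ne0$ and $|\mu|\le l$. We claim that $\PP(\mathcal B_l)\le C\tau_l^{\kappa}$, with $\kappa$ as in Lemma \ref{lem:gap}. For $l=0$, this is that lemma.

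Let $l\ge1$, and fix a type $\mu$ with $|\mu|=l$ and an odd entry. Apply \eqref{null} with $G=QV_\mu$, and apply \eqref{circle} and \eqref{parts} with $g=Q^2V_\mu$. By Cauchy--Schwarz and \eqref{sup}, the event $\mathcal B_{l-1}$ contributes at most $C\tau_{l-1}^{\kappa/2}$ to \eqref{circle}. Provided $\delta\le\tau_0$, we obtain
\[
\Bigl|\E\,1_{\mathcal B_{l-1}^c}\sum_{\text{clusters}}\sigma Q(t_0)^2V_\mu(t_0)\Bigr|\le C\tau_{l-1}^{\kappa/2}.
\]
Consider a cluster with nonzero jump and type $\nu\ne\mu$. If $\nu_i>\mu_i$ for some $i$, then \eqref{derivs} gives $|V_\mu(t_0)|\le Cs\tau_0^{-2k}\le\tau_0$. Otherwise $|\nu|<l$, so $Q(t_0)^2\le\tau_{l-1}$ off $\mathcal B_{l-1}$. By \eqref{sup}, these clusters contribute at most $C\tau_{l-1}$ to the expectation. The remaining terms are nonnegative by \eqref{sign}, so
\[
\E\,1_{\mathcal B_{l-1}^c}\sum_{\text{type }\mu,\ \sigma\ne0}Q(t_0)^2|V_\mu(t_0)|\le C\tau_{l-1}^{\kappa/2}=C\tau_l^{B\kappa/2}.
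\]
On $\G(\tau_l)$, \eqref{derivs} gives $|V_\mu(t_0)|\ge c\tau_l^{2k(4d+1)}$ in each term. Take $B\kappa/2\ge2+2k(4d+1)$. Markov's inequality and a sum over $\mu$ then yield
\[
\PP(\mathcal B_l)\le\PP(\mathcal B_{l-1})+\PP(\G(\tau_l)^c)+C\tau_l\le C\tau_l^\kappa,
\]
as claimed.

Finally, let $t_*$ be the first $t_0\in[0,\alpha]$ that belongs to a cluster with nonzero jump. Set $t_*=0$ if there is none or if $\G(\tau_0)$ fails. This choice does not involve $Q$. By rotation invariance, the probability that $0$ or $\alpha$ is within $2s$ of a zero of $P(t)$ is at most $Cs$. Outside this event and $\mathcal B_{2m}$, the inequality $f(0)\ne f(\alpha)$ forces a nonzero jump in $[0,\alpha]$, and then $Q(t_*)^2\le h$. The exceptional probability is at most $Ch^\kappa$. Choose $h_0$ to be a power of $\xi$ that is small enough for the steps above, with $h_0\le\xi^2$ and $Ch_0^\kappa\le\xi$. For each of the possible values of $h$ we have $\tau_0\ge\xi^{C}$, so $\delta=\xi^C$ suffices.
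\end{proof}

\begin{lemma}\label{lem:gap}
Let $E>1$ and $0<h_0<1$. There is a nonrandom $h\in\{h_0^{E^i}:0\le i\le4m^2\}$ with the following property. For $0<\tau<1$, let $\G(\tau)$ be the event that no two of the roots of $p_1,\ldots,p_k$ have distance in $[h^E/\tau,h\tau]$, and that $\tau\le\sup_t|p_j(t)|\le1/\tau$ for all $j$. Then $\PP(\G(\tau)^c)\le C\tau^\kappa$, where $C$ and $\kappa\in(0,1]$ depend only on $k$ and $d$.
\end{lemma}
\begin{proof}
The condition on the suprema is covered by \eqref{facts} and \eqref{sup}. List all the roots as $\omega_a$, and let $\lambda(x,z)$ be the product of the leading coefficients. By the theorem on symmetric polynomials,
\[
\Delta(u)=\lambda^{4m^2}\prod_{a\ne b}(u-\omega_a+\omega_b)=\sum_{i=0}^{4m^2}\Delta_i(x,z)u^i,
\]
where the $\Delta_i$ are polynomials of degree at most $C$, not all zero. As $\rho>0$ increases, the index that maximizes $\|\Delta_i\|\rho^i$ changes at most $4m^2$ times. Hence, for one of the listed values of $h$, a single index $i$ is a maximizer throughout $[h^E,h]$. Then
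\[
\|\Delta_j\|\rho^j\le\tau\|\Delta_i\|\rho^i\qquad\text{for all $j\ne i$ and $\rho\in[h^E/\tau,h\tau]$}.
\]
By \eqref{facts}, with probability at least $1-C\tau^\kappa$ we have $|\Delta_i|\ge\tau^{1/3}\|\Delta_i\|$ and $|\Delta_j|\le\tau^{-1/3}\|\Delta_j\|$ for all $j$. If $4m^2\tau^{1/3}<1$, the $i$th term then exceeds the sum of the others, so $\Delta$ has no zero with modulus in this interval. Larger $\tau$ are handled by increasing $C$.
\end{proof}

\begin{lemma}\label{lem:paths}
Let $0<\eps\le1/2$. Let $W=(1/\eps)^C$ if $d\le2$, and $W=(1/\eps)^{C\log(1/\eps)}$ otherwise. From $k,d,\eps$ alone, one can construct in time $W$ a number $\eta\ge1/W$ and a graph $\Gamma$ on $S^{N-1}$ with at most $W$ edges, such that the following holds. For all $x\in K$ outside a set of measure $\eps$, with probability at least $1/W$ over independent Gaussians $z_2,\ldots,z_N$, the matrix $Z=(x,z_2,\ldots,z_N)$ maps some path in $\Gamma$ from $e_1$ to $e_2$ into $K_\eta$.
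\end{lemma}
\begin{proof}
By \eqref{facts}, we may take $\eta=c\eps^d$ with $\gamma(K\setminus K_{4\eta})\le\eps/2$. Let $Z$ be standard Gaussian, and let $\mathcal L$ be the event that each function $v\mapsto p_j(Zv)$ is $L$-Lipschitz on $S^{N-1}$ for the geodesic distance. Polynomials of degree at most $d$ on the sphere form a rotation invariant space of dimension at most $(N+1)^d$. Their squared supremum is therefore at most $(N+1)^d$ times their mean square. With Bernstein's inequality on great circles, this gives
\begin{equation}\label{lip}
\PP(\mathcal L^c)\le kd^2(N+1)^d/L^2 .
\end{equation}
We will choose $N$, $L\ge1$ and $w$ so that every $A\subset K_{4\eta}$ with $\gamma(A)\ge\eps/2$ satisfies
\begin{equation}\label{curve}
\PP\bigl(x\in A,\ \mathcal L,\ \text{and $Z$ maps some curve in $S^{N-1}$ from $e_1$ to $e_2$ into $K_{3\eta}$}\bigr)\ge w .
\end{equation}
This suffices. Put $r=\eta/(10L)$, take an $r$-net that consists of $e_1$, $e_2$ and at most $(C\sqrt N/r)^N$ normalized grid points, and join points at distance at most $3r$. Every curve from $e_1$ to $e_2$ has a path of this graph within distance $4r$ of it. On the event in \eqref{curve}, that path is mapped into $K_\eta$. Hence the points of $K_{4\eta}$ whose success probability is below $w$ form a set of measure less than $\eps/2$.

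First, let $d\le2$. Put $N=3k+4$ and $\beta^2=1/(4k+4)$. Let $u_1,\ldots,u_{N-1}\sim\mathcal N(0,\beta^2I)$ and $a\sim\mathcal N(0,I/4)$ be independent. For every measurable $A'$,
\begin{equation}\label{box}
\PP\Bigl(a+\sum_b\pm u_b\in A'\text{ for all choices of signs}\Bigr)\ge\gamma(A')^{2^{N-1}}.
\end{equation}
To see this, start with a standard Gaussian center $a$ and add the $u_b$ one at a time. At each step, split the center as $a'+g$ with $g\sim\mathcal N(0,2\beta^2I)$ independent of $a'$, and let $g'$ be an independent copy of $g$. By Cauchy--Schwarz, the probability that the current event holds for both $g$ and $g'$ is at least the square of its probability. The new center $a'+(g+g')/2$ and the new vector $(g-g')/2$ are independent, and the variance of the center has dropped by $\beta^2$. After $N-1$ steps it equals $1/4$.

By Chebyshev's inequality and the pigeonhole principle, there is $A'\subset A$ with $\gamma(A')\ge\eps^C$ on which each $p_j$ varies by at most $c_1\eta$, where $c_1$ is a small constant. For $v\in\R^{N-1}$, write
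\[
p_j\Bigl(a+\sum_bv_bu_b\Bigr)=p_j(a)+\sum_b\nu_{jb}v_b^2+\ell_j(v),
\]
where $\ell_j$ contains the terms $v_b$ and $v_bv_{b'}$ with $b\ne b'$. On the event in \eqref{box}, averaging against these monomials over $v\in\{\pm1\}^{N-1}$ shows that the coefficients of $\ell_j$ are at most $c_1\eta$ in absolute value. Thus $|\ell_j|\le\eta/2$ on the sphere $\|v\|^2=N-1$.

By Carath\'eodory's theorem in $\R^k$, there are weights $\lambda_b\ge0$, at most $k+1$ of them nonzero, such that
\[
\sum_b\lambda_b=N-1,\qquad\sum_b\nu_{jb}\lambda_b=\sum_b\nu_{jb}\quad\text{for all }j.
\]
Choose a set $I$ of $2k+2$ indices with $\lambda_b=0$. Follow the curve $v_b=\sqrt{1-t+t\lambda_b}$ from $t=0$ to $t=1$, and then return to $t=0$ with the signs of the coordinates in $I$ reversed. This curve is continuous, and both $\|v\|^2$ and $\sum_b\nu_{jb}v_b^2$ are constant on it. Hence $a+\sum_bv_bu_b$ starts in $A$ and stays in $K_{3\eta}$.

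In terms of the standard Gaussian matrix $(2a,u_1/\beta,\ldots,u_{N-1}/\beta)$, the curve is $(1/2,\beta v)\in S^{N-1}$. Its endpoints have inner product $1/4-(k+1)\beta^2=0$. At the loss of a factor $2^N$ in probability we may fix $I$, and a fixed orthogonal map then takes the endpoints to $e_1$ and $e_2$. Taking $L=\eps^{-C}$ in \eqref{lip}, we obtain \eqref{curve} with $w=\eps^{C}$.

Second, let $d$ be arbitrary. Fix $Z$, let $U=\{v\in S^{N-1}:Zv\in K_{4\eta}\}$, and write $|\cdot|$ for the uniform probability measure on the sphere. The set $U$ is semialgebraic, so it has finitely many components and they are path connected. Milnor \cite[Theorem 3]{Milnor} showed that a subset of $\R^l$ defined by weak polynomial inequalities whose degrees sum to $q$ has at most $(q+2)^l$ components. An $l$-dimensional subspace therefore meets at most $(m+6)^l$ components of $U$.

Let $U_0$ be the union of the components of measure at most $b$. Let $G$ be an $N\times l$ standard Gaussian matrix, $l\le N$, and let $v,v'$ be independent and uniform on $S^{l-1}$. Let $\pi_0$ be the probability that the directions of $Gv$ and $Gv'$ lie in the same component of $U_0$. Conditioning on $G$ and using Cauchy--Schwarz gives
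\[
\pi_0\ge|U_0|^2(m+6)^{-l}.
\]
Given $v$ and $v'$, the vectors $Gv$ and $Gv'$ are standard Gaussians with correlation $\rho=\langle v,v'\rangle$. By hypercontractivity \cite{OD}, both lie in a given set of Gaussian measure $p$ with probability at most $p^{2/(1+|\rho|)}$. Also, $\PP(|\rho|\ge\cos\psi)\le(\sin\psi)^{l-1}$ for $0<\psi<\pi/2$. Summing over components,
\[
\pi_0\le(\sin\psi)^{l-1}+b^{(1-\cos\psi)/2}.
\]
With $\sin\psi=1/(4m+24)$ and $b=e^{-Cl}$, the two bounds give $|U_0|\le C2^{-l}$.

Call $v\in U$ \emph{stuck} if its component does not meet $v^\perp$. The stuck points of one component have pairwise positive inner products, so this set is at geodesic distance at least $\pi/2$ from its antipodal image. By concentration of measure on the sphere \cite{Ledoux}, it has measure at most $2e^{-cN}$. At most $1/b$ components lie outside $U_0$. The stuck points therefore have total measure at most
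\[
C2^{-l}+2e^{Cl-cN}\le\eps/8,
\]
if $l$, and then $N$, are sufficiently large multiples of $\lceil\log(1/\eps)\rceil$.

This holds for every $Z$. By rotation invariance, $e_1$ is stuck with probability at most $\eps/8$. Take $L=\eps^{-C}$ so that $\PP(\mathcal L^c)\le\eps/8$. With probability at least $\eps/4$, we have $x\in A$, the event $\mathcal L$ holds, and a curve in $U$ joins $e_1$ to a point of $e_1^\perp$. Multiply $Z$ on the right by a uniformly random orthogonal matrix that fixes $e_1$. This preserves its law and these three events. With probability at least $(cr)^N$, it brings the end of the curve within distance $r$ of $e_2$, and the remaining arc is then mapped into $K_{3\eta}$. This proves \eqref{curve} with $w=\eps(cr)^N/4\ge\eps^{C\log(1/\eps)}$.
\end{proof}

\section{Acknowledgements}
The anchored program and its sign analysis are adapted from \cite{GS,BR,HV}. The use of moment identities to find a polynomial that vanishes on a boundary follows \cite{LP}. Counting the roots of a polynomial on a random Gaussian circle is the method of \cite{Kane}. Inequality \eqref{box} is a Gaussian form of the repeated Cauchy--Schwarz argument for cubes, as in \cite{Gowers}.

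\end{document}
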